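# One-dimensional steady transport under a stochastic thermostat: A universal mobility formula and thermostat-dependent non-Arrhenius behavior

Claude

*Autonomous unpublished manuscript*

A particle driven by a weak force through a periodic potential has a mobility that deviates from the Arrhenius law. For a general potential, explicit expressions are available only in the limits of strong and weak coupling to the heat bath. In this article, we give one quadrature that determines the mobility up to absolute constants for every piecewise smooth periodic potential, every temperature, and every coupling strength, under both the Andersen and the Langevin thermostats. It is the Lifson–Jackson formula with the potential replaced by an explicit envelope, and we prove that the true mobility lies between 1/6 and 4 times its value. The formula fixes the non-Arrhenius exponents, and we also derive the exact low-temperature prefactor for a cusped barrier under the Andersen thermostat. Moreover, we prove that the apparent activation energy is always lower than the real barrier under the Andersen thermostat, whereas under the Langevin thermostat it can exceed the barrier by any factor.

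## I. INTRODUCTION

The drift of a particle through a one-dimensional (1-D) periodic potential is one of the simplest non-equilibrium steady states (NESS). It is a standard model for surface diffusion and ionic conduction.[1] Shi and Wang[2] simulated it for one potential with a strongly coupled Andersen thermostat.[3] They fitted the mobility by $u\propto T^{-2/3}\exp(-E_u/k_BT)$, with $E_u$ far below the real barrier, and described the non-Boltzmann position distribution by an effective drag. They left open whether these behaviors are general in other models and thermostats.

The existing theory answers this question only in limiting cases. At strong coupling the mobility is given by the Lifson–Jackson (LJ) formula,[4] which is unreliable for rough landscapes at finite friction.[5] For the Langevin thermostat, the weak-coupling limit and the first correction to the LJ formula are known,[1,6,7] and turnover theory describes the crossover for a high barrier of simple shape.[8-10] The Andersen thermostat is the strong-collision model of kinetic theory. It has been treated numerically[11] and by estimates of jump statistics.[12] Recently Iranmanesh and Colosqui[13] obtained its first correction to the LJ formula and its weak-coupling limit.

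The closest rigorous result valid at all couplings is that of Hairer and Pavliotis.[6] They proved that, in a smooth potential, the Langevin mobility lies between its weak-coupling and strong-coupling expressions. However, the ratio of these bounds is unbounded, and at low temperature both can miss the mobility by a power of $T$. To our knowledge, no estimate uniform in the potential, the temperature, and the coupling is available for either thermostat.

In the present paper, we prove such an estimate, Eq. (15), whose upper and lower bounds always differ by a factor of 24. The barriers need not be high, parabolic, or well separated, and their number is arbitrary. We then deduce the non-Arrhenius exponents. Finally, we answer the question of Ref. [2]: the low activation energy is general in the potential and the collision rate but not in the thermostat, while the drag is common to both thermostats.

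## II. THEORETICAL PROCEDURES

### A. Drift velocity, mobility, and self-diffusion

We set the particle mass and $k_B$ to 1 and write $\beta=1/T$. The mobility is the limit of $v_{\rm drift}/f$ as the external force $f$ tends to zero. Linear response theory[14,15] connects it with the equilibrium self-diffusion coefficient,

$$u=\frac{D}{T},\qquad D=\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}\langle v(0)v(t)\rangle\,dt. \tag{1}$$

We take Eq. (1) as the starting point, so each result for $u$ is also a result for $D$. Our estimates apply to both the upper and the lower limit as $\lambda\downarrow 0$.

### B. Model

The potential $V$ is continuous, nonconstant, piecewise $C^2$, and of period $L$. We choose the zero of energy so that $\max V=0$. The real barrier is then $\Delta V=-\min V$.

The Andersen thermostat redraws the velocity from the Maxwell distribution at Poisson times of rate $\gamma$. The Langevin thermostat applies a friction $-\gamma v$ and the corresponding white noise. At $f=0$ the generator is $A-\gamma S$, with

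$$A=v\partial_x-V'\partial_v,\qquad S=\begin{cases}1-\Pi&\text{(Andersen)},\\ -T\partial_v^2+v\partial_v&\text{(Langevin)},\end{cases} \tag{2}$$

where $\Pi$ is the Maxwell average over $v$.

With our zero of energy, the potential of Ref. [2] is

$$V(x)=x^4-16x^2-1617=-(49-x^2)(33+x^2),\qquad |x|\le7. \tag{3}$$

It has $L=14$, $\Delta V=1681$, and a cusp at its highest point.

The configurational partition function and the LJ mobility are

$$Z=\int_0^Le^{-\beta V}dx,\qquad u_{\rm LJ}=\frac{L^2}{\gamma Z\int_0^Le^{\beta V}dx}. \tag{4}$$

### C. Variational bounds

We use two complementary variational bounds. Principles of this kind are known for convection–diffusion problems,[16] for non-reversible diffusions,[17] and for the capacity of the Langevin process.[18] We derive the form needed here. The new ingredient will be the trial functions of Section III.

We first take $T=1$, which amounts to replacing $V$ by $V/T$ and $\gamma$ by $\gamma/\sqrt T$. Let $E=v^2/2+V(x)$, and define

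$$(a,b)=\int_0^L\!\!\int ab\,e^{-E}dv\,dx,\qquad (a,b)_1=(a,Sb).$$

Let $\|\cdot\|$ and $\|\cdot\|_1$ be the associated norm and seminorm, and let $\|\cdot\|_{-1}$ be dual to $\|\cdot\|_1$. If $(\lambda-A+\gamma S)\phi=v$, then $u=\lim_{\lambda\downarrow0}(v,\phi)/(\sqrt{2\pi}Z)$. Since $A$ is antisymmetric,

$$\lambda(a,\phi)+(Aa,\phi)+\gamma(a,\phi)_1=(a,v),\qquad \lambda\|\phi\|^2+\gamma\|\phi\|_1^2\le(v,\phi). \tag{5}$$

Here $a$ is any periodic, locally Lipschitz function that grows at most polynomially together with its gradient. For the Andersen thermostat $S$ is bounded, so it suffices that $a$ and its derivative $Aa$ along the orbits be square integrable. For the Langevin thermostat, Eq. (5) passes from smooth potentials to potentials with kinks by smoothing, because the resolvents converge by Girsanov's formula and the norms are weakly lower semicontinuous.

Split $\phi=\phi_e+\phi_o$ into parts even and odd in $v$. The operator $A$ reverses parity and $S$ preserves it. For even $a$ and odd $b$, Eq. (5) gives

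$$(v,\phi)=(v+Aa,\phi_o)+\gamma(a,\phi_e)_1+\lambda(a,\phi),$$
$$(b,v)=(Ab,\phi_e)+\gamma(b,\phi_o)_1+\lambda(b,\phi).$$

Applying the Cauchy–Schwarz inequality and the second part of Eq. (5), and letting $\lambda\downarrow0$, we obtain

$$\frac{(b,v)^2}{\gamma\|b\|_1^2+\gamma^{-1}\|Ab\|_{-1}^2}\le\sqrt{2\pi}\,Zu\le\gamma\|a\|_1^2+\gamma^{-1}\|v+Aa\|_{-1}^2. \tag{6}$$

We now use the coordinates $(x,E)$, with $E>V(x)$ and speed $w=\sqrt{2(E-V)}$. In these coordinates $A=v\partial_x$, and the two signs of $v$ together give the measure $2\,dx\,dE/w$. We write

$$a=L\psi(x,E)-x,\qquad b={\rm sgn}(v)\,e^{E}j(x,E).$$

The *trial function* $\psi$ satisfies $\psi(x+L,E)=\psi(x,E)+1$. The *trial flux* $j$ is periodic, vanishes at $E=V(x)$, and satisfies $\int j\,dE=1$ at every $x$. Then $(b,v)=2L$, and Eq. (6) yields

$$\frac{C}{\mathcal F[j]}\le u\le C\,\mathcal E[\psi],\qquad C=\sqrt{\frac2\pi}\,\frac{L^2}{Z}. \tag{7}$$

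For the Andersen thermostat,

$$\mathcal E=\iint e^{-E}\Big[\frac{\gamma(\psi-g)^2}{w}+\frac{w\,\psi_x^2}{\gamma}\Big],\qquad \mathcal F=\iint e^{E}\Big[\frac{\gamma j^2}{w}+\frac{w\,j_x^2}{\gamma}\Big]. \tag{8}$$

The integrals run over $0<x<L$ and $E>V(x)$, and subscripts denote partial derivatives. The function $g(x)$ is arbitrary, because $\|\psi\|_1\le\|\psi-g\|$. We also used $\Pi Ab=0$, which follows from $\int j_x\,dE=0$.

For the Langevin thermostat,

$$\mathcal E=\iint\Big[\gamma we^{-E}\psi_E^2+\frac{e^{E}K^2}{\gamma w}\Big],\qquad \mathcal F=\iint e^{E}\Big[\gamma w(j+j_E)^2+\frac{N^2}{\gamma w}\Big], \tag{9}$$

where

$$K=\int_E^\infty e^{-E'}\psi_x\,dE',\qquad N=\int_E^\infty j_x\,dE'.$$

To see this, write $S=\partial_v^*\partial_v$ with $\partial_v^*=v-\partial_v$, so that $\|\partial_v^*h\|_{-1}\le\|h\|$. Direct differentiation gives $A\psi=\partial_v^*(e^EK)$ and $Ab=\partial_v^*({\rm sgn}(v)e^EN)$. The second identity has no singular term because $N=0$ at $v=0$.

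For the Andersen thermostat, the same derivation works at any $T$ without rescaling. One replaces $e^{\pm E}$ by $e^{\pm\beta E}$ in Eq. (8), calling the results $\mathcal E_\beta$ and $\mathcal F_\beta$, and multiplies $C$ by $\beta^{3/2}$. Moreover, the upper bound is exact. The odd part of the equation for $\phi$ reads $(\lambda+\gamma)\phi_o=v+A\phi_e$, so

$$(v,\phi)\ge\gamma\|\phi_e\|_1^2+\frac{\|v+A\phi_e\|^2}{\lambda+\gamma}.$$

Thus $a=\phi_e$ and $g=\Pi\psi$ saturate the bound as $\lambda\downarrow0$, and

$$Zu=\sqrt{2/\pi}\;L^2\,\inf_{\psi,g}\ \beta^{3/2}\mathcal E_\beta[\psi]\qquad\text{(Andersen)}. \tag{10}$$

As a first application, take $T=1$, $\psi=g=\int_0^xe^{V}/\int_0^Le^{V}$, and $j=\sqrt{2/\pi}\,we^{-w^2/2}$. The integrals in Eqs. (8) and (9) are Gaussian. After $T$ is restored, they give

$$\frac{u_{\rm LJ}}{1+k\langle V'^2\rangle_+/(\gamma^2T)}\le u\le u_{\rm LJ}. \tag{11}$$

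Here $k=2$ (Andersen) or $k=1$ (Langevin), and $\langle\cdot\rangle_+$ is the average with weight $e^{\beta V}$. The Langevin upper bound is that of Ref. [6]. The left side reproduces the expansion of Ref. [7] for $k=1$ and the closed-form approximation of Ref. [13] for $k=2$. That approximation is therefore a rigorous lower bound.

## III. RESULTS AND DISCUSSIONS

### A. Mobility

Let $\kappa=-1$ for the Andersen thermostat and $\kappa=+1$ for the Langevin thermostat. For an energy level $Y$, define the reduced speed

$$c(x,Y)=\sqrt{1+2\beta\,[Y-V(x)]_+}, \tag{12}$$

where $[\cdot]_+$ is the positive part. From each point $a$ of the potential, draw the curve $Y_a$ that descends on both sides according to

$$Y_a(a)=V(a),\qquad \frac{dY_a}{dx}=-{\rm sgn}(x-a)\,\gamma\sqrt T\,c(x,Y_a)^{\kappa}. \tag{13}$$

For the Andersen thermostat, this curve drops by $T$ in each mean free time. For the Langevin thermostat, it follows the frictional energy loss of a particle whose speed is at least thermal.

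The *envelope* of the potential is $W(x)=\max_aY_a(x)$. In terms of it, we define

$$u_*=\frac{L^2}{\gamma Z\Lambda},\qquad \Lambda=\int_0^Lc\big(x,W(x)\big)^{\kappa}\,e^{\beta W(x)}\,dx. \tag{14}$$

If $|V'|\le\gamma\sqrt T$ everywhere, then $W=V$ and $u_*=u_{\rm LJ}$. At weaker coupling, the envelope bridges the slopes that are too steep for the particle to thermalize on.

Our main result is that, *for both thermostats, every potential of Section II B, and all $T>0$ and $\gamma>0$,*

$$\boxed{\ \tfrac16\,u_*\le u\le4\,u_*\ } \tag{15}$$

We prove Eq. (15) in four steps. The rescaling to $T=1$ multiplies $u$ and $u_*$ by the same factor, so we set $T=1$. We write

$$c=c(x,W(x)),\qquad \sigma=\gamma c^\kappa,\qquad R=\int_0^L\sigma e^Wdx,$$

so that $u_*=L^2/(ZR)$.

**1. Shape of the envelope.** The right side of Eq. (13) is Lipschitz in $Y$. For $Y\le0$, its magnitude lies between two positive constants. Hence the curves $Y_a$ are uniformly Lipschitz, continuous in $a$, and fall at least linearly. The maximum defining $W$ is therefore attained, and $W$ is periodic and Lipschitz, with $V\le W\le0$. At each point $W$ touches one of the curves from above, so $|W'|\le\sigma$ almost everywhere.

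Suppose that $W(x)=Y_a(x)$ with $a<x$. For any other curve, the difference $\delta=Y_{a'}-Y_a$ satisfies $\delta'\ge-\gamma|\delta|$ on $[a,x]$. If $\delta$ were positive anywhere in this interval, it would still be positive at $x$, which is impossible. Hence $W=Y_a$ on $[a,x]$, and in particular $W(a)=V(a)$. The case $a>x$ is symmetric.

We call $\{W=V\}$ the contact set, and the components $(x_-,x_+)$ of its complement the gaps. The gaps are bounded, since the global maxima of $V$ are contact points. Let $s(x)=\int_0^x\sigma$. In a gap,

$$W(x)=\max\big\{W(x_-)-[s(x)-s(x_-)],\ \ W(x_+)-[s(x_+)-s(x)]\big\}. \tag{16}$$

Indeed, $|W'|\le\sigma$ makes $W(x)$ at least as large as both entries, and the preceding paragraph makes it equal to one of them. Thus each gap has a bottom $z\in[x_-,x_+]$, and $W'={\rm sgn}(x-z)\,\sigma$ in the gap.

**2. Four integrals.** At fixed $x$, put $y=E-W$, $d=W-V$, and $r=w/c$. We claim that, for every $d\ge0$,

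$$\begin{aligned}&\int_0^\infty e^{-y}r\,dy\le\sqrt2, &&\int_0^\infty(1-y)^2e^{-y}r\,dy\le\sqrt6,\\ &\int_0^\infty \frac{y^2e^{-y}}{r}\,dy\le2, &&\int_{-d}^\infty\frac{e^{-|y|}}{r}\,dy\le\sqrt{\frac\pi2}+\sqrt5.\end{aligned} \tag{17}$$

The quantity $r^2=(2y+2d)/(1+2d)$ is a convex combination of $2y$ and $1$, with weights independent of $y$. For a weight $h\ge0$ on $y>0$, the Cauchy–Schwarz inequality and the convexity of the inverse square root therefore give

$$\Big(\int hr\Big)^2\le\Big(\int h\Big)\max\Big\{\int h,\ 2\!\int yh\Big\},\qquad \int\frac hr\le\max\Big\{\int h,\ \int\frac{h}{\sqrt{2y}}\Big\}.$$

These prove the first three bounds. They also bound the part $y>0$ of the fourth integral by $\sqrt{\pi/2}$.

With $\omega=\sqrt{2d}$, the remaining part is

$$c\int_0^\omega e^{-(\omega^2-w^2)/2}dw\le c\int_0^\omega e^{-\omega(\omega-w)/2}dw=\frac{2c}{\omega}\,(1-e^{-d}).$$

For $d\ge2$ we have $2c/\omega\le\sqrt5$. For $d\le2$ we use $1-e^{-d}\le2d/(2+d)$. The square of the last expression is then at most $8d(1+2d)/(2+d)^2$, which does not exceed 5 because $(d-2)(11d+10)\le0$.

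**3. Lower bound.** We let the flux travel just above the envelope,

$$j=\eta\big(E-W(x)\big),\qquad\eta(y)=[y]_+e^{-y}. \tag{18}$$

This flux is admissible, since $\int\eta=1$ and $b={\rm sgn}(v)e^W[E-W]_+$ is locally Lipschitz. For $y>0$,

$$j_x=-W'(1-y)e^{-y},\qquad j+j_E=e^{-y},\qquad N=W'ye^{-y}.$$

Inserting these into Eqs. (8) and (9) and using $|W'|\le\sigma$, we find

$$\mathcal F\le\int_0^L\!dx\,\sigma e^W\!\int_0^\infty\!dy\,e^{-y}\times\begin{cases}y^2/r+(1-y)^2r&\text{(Andersen)},\\ r+y^2/r&\text{(Langevin)}.\end{cases} \tag{19}$$

By Eq. (17), $\mathcal F\le(2+\sqrt6)R$ in both cases. Equation (7) then gives

$$\frac{u}{u_*}\ge\frac{\sqrt{2/\pi}}{2+\sqrt6}>\frac16.$$

**4. Upper bound.** Let $M(x)=R^{-1}\int_0^x\sigma e^W$, so that $M(x+L)=M(x)+1$. The choice $\psi=M$ would be too costly, because it varies along the heavily populated orbits below the envelope. We therefore freeze it along those orbits.

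On the contact set we put $\psi=g=M(x)$. In a gap with bottom $z$ we put

$$g=M(z),\qquad\psi=M(z)+\frac{{\rm sgn}(x-z)}{R}\Big[e^{\min\{E,W(x)\}}-e^{W(z)}\Big]_+. \tag{20}$$

By step 1, $\psi=M(x)$ whenever $E\ge W(x)$. This includes all allowed energies at the ends of a gap. Hence $\psi-M$ is uniformly Lipschitz over each gap and vanishes over the contact set, so $\psi$ is admissible. Almost everywhere,

$$\psi_x=\frac{\sigma e^W}{R}\mathbf 1_{y>0},\qquad|\psi_E|\le\frac{e^E}{R}\mathbf 1_{y<0},\qquad|\psi-g|\le\frac{e^{\min\{E,W\}}}{R},\qquad K=\frac{\sigma}{R}e^{-[y]_+}. \tag{21}$$

Inserting Eq. (21) into Eqs. (8) and (9) gives

$$\mathcal E\le\frac1{R^2}\int_0^L\!dx\,\sigma e^W\Big[\int_{-d}^\infty\frac{e^{-|y|}}{r}\,dy+I\Big]. \tag{22}$$

For the Andersen thermostat, the first integral comes from $\psi-g$, and $I=\int_0^\infty e^{-y}r\,dy\le\sqrt2$ comes from $\psi_x$. For the Langevin thermostat, the first integral comes from $K$, and $I=\int_{-d}^0e^{y}r\,dy\le1$ comes from $\psi_E$. Equations (7) and (17) give

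$$\frac{u}{u_*}\le\sqrt{\frac2\pi}\Big(\sqrt{\frac\pi2}+\sqrt5+\sqrt2\Big)<4.$$

This completes the proof of Eq. (15).

The result extends to other thermostats. Let $S'$ be a symmetric, parity-preserving collision operator with $S/B\le S'\le BS$, for one of the two operators $S$ in Eq. (2). Each side of Eq. (6) then changes by at most a factor $B$, so $u_*/(6B)\le u\le4Bu_*$. For example, collisions that retain a fraction $\alpha\in[0,1)$ of the velocity and add the matching Gaussian noise have eigenvalues $1-\alpha^n$. They are covered with $B=1/(1-\alpha)$.

### B. Non-Arrhenius exponents

The quantity $\Lambda$ is an effective barrier width. When there are few barriers per period, it is determined by three lengths,

$$\Lambda_\infty=\int_0^Le^{\beta V}dx,\qquad\ell=\frac{\sqrt T}{\gamma},\qquad\Lambda_0=\int_0^L(1-2\beta V)^{\kappa/2}dx. \tag{23}$$

These are the strong-coupling width, the thermal mean free path, and the weak-coupling width. *If $V$ has $n$ local maximum points per period and $\Lambda_m$ is the median of the three lengths, then*

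$$\tfrac15\Lambda_m\le\Lambda\le(2n+1)\Lambda_m. \tag{24}$$

To prove this, note first that $c^\kappa e^{\beta W}$ is nondecreasing in $W$ for both signs of $\kappa$. Since $V\le W\le0$, we have $\Lambda_\infty\le\Lambda\le\Lambda_0$. Next,

$$c^\kappa e^{\beta W}\ge\ell\,\big|(e^{\beta W})'\big|,$$

with equality in the gaps. Every local maximum of $W$ is a contact point and hence a local maximum of $V$. The total variation of $e^{\beta W}$ is therefore at most $2n$, and $\Lambda\le\Lambda_\infty+2n\ell$.

For the lower bound there are two cases. If $\min W\le-T$, the total variation is at least $2(1-e^{-1})$, so $\Lambda\ge\ell$. Otherwise $c^2\le1-2\beta V\le3c^2$ and $e^{\beta W}\ge e^{-1}$ everywhere, so $\Lambda\ge\Lambda_0/(e\sqrt3)\ge\Lambda_0/5$. These inequalities together give Eq. (24).

Equation (24) makes the gain over Ref. [6] explicit. For a smooth potential with nondegenerate extrema under the Langevin thermostat, the two bounds of Ref. [6] correspond at low temperature to the widths $\Lambda_\infty\asymp T^{1/2}$ and $\Lambda_0\asymp T^{-1/2}$. Here $\asymp$ means that the ratio stays between positive constants. At $\gamma=T^{1/2}$ the true width is of order 1, so both earlier bounds are off by a factor of order $T^{-1/2}$.

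Suppose now that $n$ is finite, that $-V\asymp|x-x_0|^p$ near each global maximum $x_0$, and that $V+\Delta V\asymp|x-x_1|^q$ near each global minimum $x_1$. Then $\Lambda_\infty\asymp T^{1/p}$ and $Z\asymp T^{1/q}e^{\Delta V/T}$, while $\Lambda_0$ is at least of order $T^{1/2}$. At fixed $\gamma$ and $T\to0$, both thermostats therefore give

$$u\asymp T^{-1/q-1/\max\{p,2\}}\;e^{-\Delta V/T}. \tag{25}$$

The exponent is always negative, so the mobility never follows the pure Arrhenius law in this class.

Because Eqs. (15) and (24) are uniform in $\gamma$, they also locate the crossovers between regimes. For the potential in Eq. (3), $\Lambda_\infty\asymp T$, $\Lambda_0\asymp T^{-\kappa/2}$, and $q=2$. The results are listed in Table I.

TABLE I. Order of the prefactor $u\,e^{\Delta V/T}$ for the potential in Eq. (3) as $T\to0$, uniformly in $\gamma$.

| Coupling | Andersen | Langevin |
|---|---|---|
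| $\gamma\ge T^{-1/2}$ | $\gamma^{-1}T^{-3/2}$ | $\gamma^{-1}T^{-3/2}$ |
| $1\le\gamma\le T^{-1/2}$ | $T^{-1}$ | $T^{-1}$ |
| $T\le\gamma\le1$ | $\gamma^{-1}T^{-1}$ | $T^{-1}$ |
| $\gamma\le T$ | $\gamma^{-1}T^{-1}$ | $\gamma^{-1}$ |

The exponent $-2/3$ occurs in none of the regimes. It is an effective exponent for the window $500\le T\le1500$ of Ref. [2], where $T$ is comparable to the barrier.

### C. Hopping over a cusped barrier

For a cusped barrier under the Andersen thermostat, the constant in Eq. (25) can be found exactly. Place the cusp at $x=0$. Assume that $V\le-F\rho$ on $[0,L]$ for some $F>0$, where $\rho=\min\{x,L-x\}$. For $E\ge0$, define the flight times $t(x,E)=\int_0^xdx'/w$ and $\tau_E=t(L,E)$. The cusp makes $\tau_0$ finite. *At fixed $\gamma$ and $T\to0$,*

$$u=\frac{L^2}{\sqrt{2\pi T}\,Z}\,\coth\Big(\frac{\gamma\tau_0}{2}\Big)\,[1+o(1)]. \tag{26}$$

This is the transition-state mobility multiplied by a long-jump factor. The factor is the one suggested by the usual strong-collision picture,[11,12] in which a particle crosses a well without a collision with probability $e^{-\gamma\tau_0}$.

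For the upper bound, on $0<x<L$ take $g=0$, take $\psi=0$ for $E<0$, and take

$$\psi=\frac{\sinh\gamma(t-\tau_E/2)}{2\sinh(\gamma\tau_E/2)}\qquad\text{for }E>0.$$

Since $dx=w\,dt$,

$$\mathcal E_\beta=\frac12\int_0^\infty e^{-\beta E}\coth(\gamma\tau_E/2)\,dE.$$

The hyperbolic cotangent is $O(1+\sqrt E)$, so $\beta\mathcal E_\beta\to\frac12\coth(\gamma\tau_0/2)$.

For the lower bound, take $j=j_1+j_2$, with

$$j_1=h(x)\,\beta e^{-\beta E}\mathbf 1_{E>0},\qquad j_2=[1-h(x)]\,\beta\,\eta\big(\beta(E+F\rho)\big),$$

$$h(x)=\frac{\cosh\gamma[t(x,T)-\tau_T/2]}{\cosh(\gamma\tau_T/2)}.$$

Here $0<h\le1$ and $|h'|\le\gamma/w(x,T)$. With $y=\beta E$, the integrand of $\mathcal F_\beta[j_1]/\beta$ is bounded by a constant times $e^{-y}\sqrt{1+y}/w(x,0)$, which is integrable. Dominated convergence gives $\mathcal F_\beta[j_1]/\beta\to2\tanh(\gamma\tau_0/2)$.

For $j_2$, put $\zeta=\beta\rho$ and $y=\beta(E+F\rho)$. Then

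$$|j_2|\le\gamma\beta^{1/2}\zeta\eta,\qquad|\partial_xj_2|\le\gamma\beta^{3/2}(\eta+F\zeta|\eta'|),\qquad 2Ty\le w^2\le2T(y+\zeta\max|V'|).$$

On each half period the measure is $e^{\beta E}dx\,dE=T^2e^{y-F\zeta}d\zeta\,dy$. Hence $\mathcal F_\beta[j_2]=O(\beta^{1/2})$, which is negligible by the triangle inequality for $\sqrt{\mathcal F_\beta}$. The two bounds agree, and Eq. (26) follows.

The potential in Eq. (3) has two minima per period, each with $V''=64$. Laplace's method for $Z$ gives

$$u\simeq\frac{392}{\pi T}\coth\Big(\frac{\gamma\tau_0}2\Big)e^{-1681/T},\qquad\tau_0=\int_{-7}^7\frac{dx}{\sqrt{2(49-x^2)(33+x^2)}}. \tag{27}$$

### D. Activation energy

The apparent activation energy between two inverse temperatures $\beta_1<\beta_2$ is the slope of the Arrhenius plot,

$$E_a=\frac{\ln u(\beta_1)-\ln u(\beta_2)}{\beta_2-\beta_1}. \tag{28}$$

*Under the Andersen thermostat, for every potential, every collision rate, and every pair of temperatures,*

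$$E_a\le\max V-\langle V\rangle_{\beta_2}<\Delta V, \tag{29}$$

where $\langle\cdot\rangle_\beta$ is the equilibrium average. At infinite coupling this follows at once from Eq. (4). Equation (29) says that inertia never breaks it.

To prove it, let $\theta=\beta_1/\beta_2$, and take any trial pair $(\psi,g)$ at $\beta_2$. At $\beta_1$, use the same $g$ and

$$\tilde\psi(x,E)=\begin{cases}\psi(x,E),&E<0,\\ \psi(x,\theta E),&E>0.\end{cases}$$

This function is admissible because, in one dimension, every orbit with $E>0$ traverses the whole period.

We compare the two parts of $\beta^{3/2}\mathcal E_\beta$. For $E<0$, the weight $\beta^{3/2}e^{-\beta E}$ increases with $\beta$, so this part is no larger at $\beta_1$. For $E>0$, the substitution $E'=\theta E$ turns $\beta_1^{3/2}e^{-\beta_1E}dE$ into $\sqrt\theta\,\beta_2^{3/2}e^{-\beta_2E'}dE'$. Since $E\ge E'$ and $V\le0$,

$$\frac{\sqrt\theta}{w(x,E)}\le\frac1{w(x,E')},\qquad\sqrt\theta\,w(x,E)=\sqrt{2(E'-\theta V)}\le w(x,E').$$

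Thus this part is also no larger at $\beta_1$. By Eq. (10),

$$Z(\beta_1)\,u(\beta_1)\le Z(\beta_2)\,u(\beta_2).$$

Equation (29) follows because $d\ln Z/d\beta=-\langle V\rangle_\beta$ increases with $\beta$. The constant $\Delta V$ cannot be lowered. Indeed, $\Lambda$ lies between two powers of $T$, so Eq. (15) gives $E_a\to\Delta V$ as $\beta_2\to\infty$.

In contrast, *under the Langevin thermostat, for every potential,*

$$\sup_{\gamma,\ \beta_1<\beta_2}\ \frac{E_a}{\Delta V}=\infty. \tag{30}$$

For smooth potentials this effect is implicit in the known weak-coupling formula.[1,6] A direct proof is as follows. Rescale to $T=1$ and place a global maximum of $V$ at $x=0$. Let $\chi(E)$ increase smoothly from 0 at $E=-\varepsilon$ to 1 at $E=0$, and be constant outside this interval. Take

$$\psi=(\chi-\chi')\,x/L\qquad\text{on }[0,L].$$

Only energies $E\ge0$ occur at the two ends, so $\psi$ is admissible, and $K=e^{-E}\chi/L$. Equations (7) and (9) give $\gamma u\le\langle\chi^2\rangle+O(\gamma^2)$. Letting $\gamma\to0$ and then $\varepsilon\to0$, we obtain

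$$\limsup_{\gamma\to0}\gamma u\le1-P_{\rm trap},$$

where $P_{\rm trap}$ is the equilibrium probability of $E<0$.

The trapped region has a fixed positive area in phase space. Hence $P_{\rm trap}\ge b_0\sqrt\beta$ for small $\beta$, with $b_0>0$. On the other hand, Eq. (11) gives $\gamma u\to1$ as $\beta\to0$ at fixed $\gamma$. Choose $\beta_2$ small, then choose $\gamma$ so small that $\gamma u(\beta_2)\le1-b_0\sqrt{\beta_2}/2$, and finally let $\beta_1\to0$. The limiting slope is at least $b_0/(2\sqrt{\beta_2})$, which is unbounded. This proves Eq. (30).

### E. Distribution of particle positions in the potential well

The drag found in Ref. [2] follows from the standard momentum balance. Let $P(x)$ be the position distribution in the NESS, and let $\Theta(x)$ be the mean square velocity at $x$. For both thermostats, the first velocity moment of the kinetic equation is

$$\frac{d(P\Theta)}{dx}=\Big[f-V'-\frac{\gamma\,v_{\rm drift}}{L\,P(x)}\Big]P. \tag{31}$$

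Reference [2] fitted $P\propto\exp[-\beta(V-f^*x)]$. To make $f^*$ unambiguous, we define it as the best constant approximation to $T(\ln P)'+V'$ in the mean square with weight $P$. Periodicity gives $f^*=\int_0^LV'P\,dx$. Integrating Eq. (31), we obtain

$$f-f^*=\gamma\,v_{\rm drift},\qquad\lim_{f\to0}\frac{f^*}{f}=1-\gamma u. \tag{32}$$

Equations (11) and (15) give $0<\gamma u\le\gamma u_{\rm LJ}<1$. Hence $0<f^*<f$ for a weak positive force, in every potential and under both thermostats. The fraction of the force absorbed by the drag lies between $\gamma u_*/6$ and $4\gamma u_*$.

The following comparison with Ref. [2] is a consistency check and is not part of the proofs. That work redraws the velocity at every Verlet step, rather than at Poisson times. One such step is an Euler step of overdamped motion with friction $2/\Delta t=2000$. At $\gamma=2000$ and $T\ge500$, the two sides of Eq. (11) differ by less than 0.14%, which places those data in the LJ regime. At $T=500$ the reported distribution has $P=1/11.34$ at the center of the well. The local drag coefficient in Eq. (31) is then $\gamma/(LP)=1620$, close to the fitted value of 1618.6.

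## IV. CONCLUSIONS

In conclusion, the mobility and self-diffusion coefficient of a particle in a 1-D periodic potential are determined, within the factors 1/6 and 4, by one quadrature over an envelope of the potential. The estimate holds for every piecewise smooth potential, temperature, and coupling strength. The Andersen and Langevin thermostats enter it only through the sign of one exponent.

The formula replaces a fitted non-Arrhenius exponent by exponents derived from the shapes of the barrier and the well. For a cusped barrier under the Andersen thermostat, we also obtained the exact prefactor. An apparent activation energy below the real barrier is a general property of the Andersen thermostat, but it fails for the Langevin thermostat in every potential. The non-Boltzmann drag is common to both.

Our results on the mobility concern linear response in one dimension, and the constants in Eq. (15) are not optimal. Whether an envelope of the tilted potential controls the drift velocity at a finite force remains open.
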